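# Convex solitons of curvature flows in the sphere: rigidity below degree one and without concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Ma proved that closed strictly convex solutions of $f(\kappa)^\beta-b=\langle \sin r\,\partial_r,\nu\rangle$ in the hemisphere are slices if $\beta\ge1$, $b\ge0$ and $f$ satisfies a convexity condition. We prove this for $\beta(1+b)\ge1$, under a condition that is strictly weaker than inverse concavity and is vacuous for surfaces. For surfaces this range is optimal. For each Gao–Ma speed we also reach degrees below one when $b=0$. For $\sigma_k^\alpha$ we reach $\alpha\ge 1/(k+3)$, which for the Gauss curvature is below the affine exponent. Finally, we show that rigidity fails for general speeds in dimensions $7$, $13$ and $25$.

## 1. Introduction

Let $n\ge2$. The ambient space is $\mathbb S^{n+1}$, with curvature $K=1$ and $\lambda=\sin r$, or $\mathbb R^{n+1}$, with $K=0$ and $\lambda=r$. Here $r$ is the distance from a fixed point. A *slice* is a sphere $\{r=r_0\}$, and $\mathbb S^{n+1}_+=\{r<\pi/2\}$.

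A *speed* is a smooth, positive, symmetric function $f$ on the positive cone of $\mathbb R^n$ that is homogeneous of degree one and has $f_i=\partial f/\partial\kappa_i>0$. Given $\beta>0$ and $b\ge0$, a *soliton* is a smooth closed connected embedded hypersurface $M$ with principal curvatures $0<\kappa_1\le\dots\le\kappa_n$ and outward normal $\nu$ such that
$$f(\kappa)^\beta-b=u,\qquad u=\langle\lambda\partial_r,\nu\rangle. \tag{1.1}$$
In the notation of [GM], $F=f^\beta$ and $\mathcal F=b$. A speed is *inverse concave* if $f_*(x)=1/f(x_1^{-1},\dots,x_n^{-1})$ is concave.

### Known results

Gao and Ma [GM] proved that solitons in $\mathbb S^{n+1}_+$ are slices if $\beta\ge1$ and $\log f(e^{x_1},\dots,e^{x_n})$ is convex. This covers $\sigma_k^\alpha$ and $(\sum\kappa_i^k)^\alpha$ for $\alpha\ge1/k$. For $\sigma_n^\alpha$ they reached the affine exponent $\alpha=1/(n+2)$. Gao, Li and Wang [GLW] weakened the condition on $f$ to inverse concavity, for $\beta\ge1$ and $b=0$. To my knowledge, these are the best previous results in the hemisphere.

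In $\mathbb R^{n+1}$, rigidity for inverse concave speeds is due to McCoy [M] for $\beta=1$, $b=0$, and to [GLW] for $\beta>1$. The latter builds on [CD, BCD, GLM]. Without concavity, Andrews [A2] treated surfaces with $\beta=1$, $b=0$. For $\beta>1$, the results I know for general speeds assume curvature pinching [A2, AM, M]. For the Euclidean Gauss curvature equation, uniqueness slightly below the affine exponent was recently obtained in [R, U].

### New results

We use the following condition.

> **(Q)** The function $(x_2,\dots,x_n)\mapsto f_*(1,x_2,\dots,x_n)$ has convex superlevel sets in $(0,1]^{n-1}$.

Inverse concave speeds satisfy (Q). **For $n=2$ every speed satisfies (Q)**, by monotonicity.

In every dimension (Q) is strictly weaker than inverse concavity. For example, take $f_*(x)=x_{\max}\Theta(\sum x_i/x_{\max})$, where $\Theta$ is smooth, $C^1$-close to the identity, equal to it on $[3/2,\infty)$, and not concave on $(1,3/2)$.

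**Theorem A.** *Let $f$ satisfy (Q) and let $b\ge0$.*

1. *If $\beta(1+b)\ge1$, every soliton in $\mathbb S^{n+1}$ that meets $\overline{\mathbb S^{n+1}_+}$ is a slice.*
2. *If $\beta>1$, every soliton in $\mathbb R^{n+1}$ is a slice.*

**Theorem B.** *A soliton in $\mathbb S^{n+1}$ that meets $\overline{\mathbb S^{n+1}_+}$ is a slice in each of the following cases.*

1. *$f$ satisfies (Q) and $\inf\kappa_nf_n/f>0$, and $\beta\ge\beta_0$, where $\beta_0<1$ depends only on $f$.*
2. *$f^\beta=\sigma_k^\alpha$, with $1\le k\le n$ and $\alpha\ge\frac1{k+3}$. If $k\le2$ and $b>0$, we require $\alpha\ge\frac1{2k}$ instead.*
3. *$b=0$, $f^\beta=(\sum\kappa_i^k)^\alpha$ with $k\geq1$, and $\frac1{k\alpha}<1+(4n-4)^{1/k}$. For $H^\alpha$ this means $\alpha>\frac1{4n-3}$.*

Every speed allowed in [GM] is inverse concave (see [GLW]) and has $\kappa_nf_n/f\ge1/n$. So B(1) extends the main theorem of [GM] below degree one for each of its speeds and every $b\geq 0$.

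**Theorem C.** *If $\beta(1+b)<1$, some speed has a non-round soliton in $\mathbb S^3_+$. Hence slices are the only solitons in $\mathbb S^3_+$ for all speeds if and only if $\beta(1+b)\ge1$.*

**Theorem D.** *Let $n\in\{7,13,25\}$, $\beta\ge1$ and $b\ge0$. In each of $\mathbb S^{n+1}_+$ and $\mathbb R^{n+1}$, some speed has a non-round soliton.*

Thus (Q) cannot simply be dropped from Theorem A. Taking $\beta=1$ and $b=0$ also shows that the round-point theorem of [A2] for arbitrary speeds does not extend to $\mathbb R^8$.

I do not claim that the ranges in Theorem B are optimal. I do not know whether (Q) can be dropped for $3\le n\le6$.

The test function with $m=1$ in Section 2 comes from [CD, BCD] and was used in [GLM, GM, GLW]. The idea that homogeneity can replace concavity for surfaces is from [A2]. Cartan's cubic was used to produce singular solutions of non-concave elliptic equations in [NTV].

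## 2. A differential inequality

On a soliton, put
$$p=1/\beta,\qquad F=u+b>0,\qquad \Phi=\int_0^r\lambda,\qquad c=\lambda'(r),$$
$$y=\kappa_1,\qquad d_i=\kappa_i-y,\qquad g_i=f_i/f,\qquad S=|\nabla\Phi|^2=\lambda^2-u^2 .$$
Then $f=F^p$ and $\sum g_i\kappa_i=1$.

Let $h$ be the second fundamental form and let $L=f^{-1}(\partial f/\partial h_{ij})\nabla_i\nabla_j$. In a principal frame, $L=\sum g_i\nabla_i\nabla_i$. We use the standard identities
$$u_i=\kappa_i\Phi_i,\qquad \Phi_{ii}=c-u\kappa_i,\qquad u_{ii}=\sum_kh_{iik}\Phi_k+c\kappa_i-u\kappa_i^2, \tag{2.1}$$
$$h_{11ii}=h_{ii11}-d_i(y\kappa_i+K). \tag{2.2}$$

**Lemma 1.** *Assume (Q). For distinct $i,j\ge2$,*
$$\frac{f_i-f_j}{\kappa_i-\kappa_j}+\frac{f_i}{\kappa_j}+\frac{f_j}{\kappa_i}\ge0, \tag{2.3}$$
*where the quotient is read as a limit if $\kappa_i=\kappa_j$. If $\eta_1=0$ and $\sum f_j\eta_j=0$, then*
$$\sum f_{ij}\eta_i\eta_j+2\sum f_j\eta_j^2/\kappa_j\ge0. \tag{2.4}$$

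*Proof.* By homogeneity and continuity, assume $\kappa_1=1<\kappa_2$. The function $\tilde f(x)=f(1,1/x_2,\dots,1/x_n)$ is symmetric and has convex sublevel sets.

It therefore does not exceed $\tilde f(x)$ on the segment from $x$ to the point with $x_i,x_j$ exchanged. Hence $(\tilde f_i-\tilde f_j)(x_i-x_j)\ge0$. Since $\tilde f_i=-f_i\kappa_i^2$, this is (2.3).

The Hessian $\tilde f_{ij}=f_{ij}\kappa_i^2\kappa_j^2+2f_i\kappa_i^3\delta_{ij}$ is nonnegative on $\ker d\tilde f$. This is (2.4). ∎

Let $m=1$, or let $m=p$ with $p\ge1$. Put $\theta=p-m$ and define
$$W=\frac{F^m}{y}+\theta\Phi,$$
$$Z=\frac Fy\sum_jg_jd_j\Big[(F-mu)\kappa_j+\frac{KF}{y}-\theta c\Big],$$
$$B=pS\max_{i:\,d_i>0}\Big[\theta-2g_i\kappa_i\Big(m+\frac{py}{d_i}\Big)\Big]_+ .$$
At umbilic points $Z=0$, and we set $B=0$.

**Proposition 2.** *Assume (Q). There is a constant $C$, depending on the soliton and its equation, with the following property. If $w$ is smooth, $w\ge W$ near $x$ and $w(x)=W(x)$, then at $x$*
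$$F^{2-m}Lw\ge Z-B-C|\nabla w|.$$

*Proof.* The function $\varphi=F^m/(w-\theta\Phi)$ is smooth and touches $\kappa_1$ from below at $x$. Let $\mu$ be the multiplicity of $\kappa_1(x)$. By [BCD, Lemma 5] (also [GM, Lemma 3.1]), at $x$ we have
$$h_{kli}=\varphi_i\delta_{kl}\quad(k,l\le\mu),\qquad \varphi_{ii}\le h_{11ii}-2\sum_{l>\mu}\frac{h_{1li}^2}{d_l}. \tag{2.5}$$
In particular, $|\nabla\varphi|$ and $|\nabla w|$ are bounded at $x$ independently of $x$ and $w$. By the Codazzi equation,
$$h_{1ij}=0\quad\text{and}\quad\varphi_i=0\qquad\text{for }2\le i\le\mu\text{ and all }j. \tag{2.6}$$

Write $\simeq$ and $\gtrsim$ for relations that hold up to an error bounded by $C|\nabla w|$. Put
$$\psi_i=\Phi_i/F,\qquad A_i=m\kappa_i+\theta y=py+md_i.$$
Since $\theta F^{-m}=\theta/F$ for both choices of $m$, differentiating $\varphi$ gives
$$\varphi_i\simeq yA_i\psi_i. \tag{2.7}$$

Differentiate $f=F^p$ twice, using the formula for second derivatives of a function of eigenvalues [A1, Theorem 5.1]. With (2.2) and (2.5), this gives
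$$L\varphi\le \frac{p\,u_{11}}F+p(p-1)y^2\psi_1^2-\sum_ig_id_i(y\kappa_i+K)-T, \tag{2.8}$$
where
$$T=\frac1f\sum_{i,j} f_{ij}h_{ii1}h_{jj1}+\sum_{i\ne j}\frac{g_i-g_j}{\kappa_i-\kappa_j}h_{ij1}^2+2\sum_i\sum_{l>\mu}\frac{g_i}{d_l}h_{1li}^2 .$$

**The terms in $T$.** For distinct $i,j>\mu$, the total coefficient of $h_{ij1}^2$ is nonnegative, by (2.3) and $d_l<\kappa_l$. For $i>\mu$, the total coefficient of $h_{11i}^2=\varphi_i^2$ is $2g_i/d_i$. By (2.6), the remaining terms are at least
$$T_0=\frac1f\sum_{i,j} f_{ij}h_{ii1}h_{jj1}+2\sum_{j\ge2}\frac{g_j}{\kappa_j}h_{jj1}^2 .$$

Put $v=\nabla_1\log f=py\psi_1$ and write $h_{jj1}=v\kappa_j+\eta_j$. Then $\sum g_j\eta_j=0$. Moreover $\eta_1\simeq0$ by (2.7), which is the reason (Q) suffices. Homogeneity gives $\sum_jf_{ij}\kappa_j=0$, so
$$T_0=\frac1f\sum_{i,j} f_{ij}\eta_i\eta_j+2\sum_{j\ge2}\frac{g_j}{\kappa_j}\eta_j^2-4vg_1\eta_1+2(1-g_1y)v^2 .$$
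The vector $\eta$ is within $C|\nabla w|$ of a vector to which (2.4) applies. Hence $T_0\gtrsim2(1-g_1y)v^2$.

Fix a small $d_0>0$, chosen below, and put $\hat d_i=\max(d_i,d_0)$. We replace $d_i$ by $\hat d_i$ before using (2.7), so that the errors remain uniform where curvatures collide. Using also (2.6), we obtain
$$T\gtrsim2p^2(1-g_1y)y^2\psi_1^2+2y^2\sum_{i\ge2}\frac{g_iA_i^2}{\hat d_i}\psi_i^2. \tag{2.9}$$

**The operator applied to $w$.** From $w=F^m/\varphi+\theta\Phi$ and (2.7),
$$yF^{-m}Lw\simeq-\frac{L\varphi}y+\frac{mLu+\theta yL\Phi}F+\sum_ig_i\big(2\theta yA_i+m(m-1)\kappa_i^2\big)\psi_i^2 .$$
By (2.1), $L\Phi=c\sum g_i-u$, and
$$\frac{Lu}F=p\sum\kappa_i\psi_i^2+\frac{c-u\sum g_i\kappa_i^2}F,\qquad \frac{u_{11}}{yF}\simeq\sum A_i\psi_i^2+\frac{c-uy}F .$$
Insert these identities together with (2.8) and (2.9). Since $\sum g_id_i=1-y\sum g_i$ and $\sum g_id_i\kappa_i=\sum g_i\kappa_i^2-y$, the terms without $\psi$ add up to $yZ/F^2$. Thus
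$$yF^{-m}Lw\gtrsim \frac{yZ}{F^2}+\sum_iE_i\psi_i^2,$$
where
$$E_i=-p\theta y+g_i\big(2\theta yA_i+m(m-1)\kappa_i^2\big)+\begin{cases}\big(2p^2(1-g_1y)-p(p-1)\big)y,&i=1,\\[2pt] 2g_iyA_i^2/\hat d_i,&i\ge2.\end{cases}$$

For both choices of $m$ we have $E_1=p(m+1)(1-g_1y)y\ge0$.

Since $A_i\ge py$ and $M$ is compact, we can choose $d_0$ so that $E_i\ge0$ whenever $i\ge2$ and $d_i\le d_0$.

If $d_i>d_0$, the identity $A_i+\theta d_i=p\kappa_i$ and $m\geq1$ give
$$E_i\ge py\Big(\frac{2g_i\kappa_iA_i}{d_i}-\theta\Big).$$
Therefore $\sum E_i\psi_i^2\ge-yB/F^2$. ∎

**Corollary 3.** *Assume (Q). If $Z>B$ at all non-umbilic points in a neighbourhood of the maximum set of $W$, then $M$ is a slice.*

*Proof.* In that neighbourhood, every smooth $w$ touching $W$ from above satisfies $Lw+C'|\nabla w|\ge0$ at the contact point. We apply Hopf's argument.

Suppose $W$ is not constant. Choose a small coordinate ball $\{|x-x_0|\le R\}$ in the neighbourhood that meets the maximum set only at one boundary point $x_1$. For large $a$, the function $\zeta=e^{-a|x-x_0|^2}-e^{-aR^2}$ satisfies $L\zeta>C'|\nabla\zeta|$ near $x_1$. For small $\varepsilon>0$, $W+\varepsilon\zeta$ has a local maximum near $x_1$. Taking $w=\text{const}-\varepsilon\zeta$ gives a contradiction.

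So $W$ is constant. Proposition 2 with $w=W$ gives $Z\le B$ everywhere, and hence $M$ is totally umbilic. Then $\kappa$ is constant, and so is $u$ by (1.1). By (2.1), $\nabla\Phi=0$. ∎

## 3. Proofs of Theorems A and B

### Theorem A

If $p\le1$, take $m=1$. Then $\theta\le0$, so $B=0$. The bracket in $Z$ is $b\kappa_j+KF/y-\theta c$.

In $\mathbb R^{n+1}$ with $p<1$, this bracket is positive. In the sphere $\Phi=1-c$, so $F/y-\theta c=W-\theta$. This is positive at any point with $c\ge0$, and hence near the maximum set of $W$.

If $1<p\le1+b$ in the sphere, take $m=p$. Then $\theta=0$ and $B=0$. Since $u\le1$, we have $F-pu=b-(p-1)u\ge0$. So the bracket is at least $F/y>0$.

Corollary 3 applies in every case. ∎

For Theorem B we may now assume
$$K=1,\qquad \delta:=p-1>b\ge0,\qquad S=1-c^2-u^2 .$$
The speeds in B(2) and B(3) are inverse concave. It suffices to verify $Z>B$ at an arbitrary non-umbilic point.

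### Theorem B(3)

Take $m=p$. Then $B=0$, and the bracket in $Z$ is $(u/y)(1-\delta y\kappa_j)$. Since
$$1\ge u^{pk}=\sum\kappa_i^k\ge(n-1)y^k+\kappa_j^k\ge2\sqrt{n-1}\,(y\kappa_j)^{k/2},$$
the bracket is positive when $\delta<(4n-4)^{1/k}$. ∎

For the other two parts take $m=1$, so that $\theta=\delta$. Every bracket in $Z$ is then at least
$$N=by+F/y-\delta c .$$

### Theorem B(1)

Let $f_0=f(1,\dots,1)$ and $\tau=\inf g_n\kappa_n>0$. By homogeneity and continuity, there is $\gamma>0$ such that $g_i\kappa_i\ge1/(2n)$ for all $i$ whenever $d_n/\kappa_n\le\gamma$. Define $\beta_0$ by
$$1/\beta_0-1=\min\{1/n,\ f_0/4,\ \tau\gamma f_0^2/16\}.$$

Since $F<2$, we have $F/y=F^{-\delta}f/y\ge f_0/2$, and so $N\ge f_0/4$. Hence $Z\ge\tau f_0^2d_n/(8\kappa_n)>0$.

If $d_n/\kappa_n\le\gamma$, then $B=0$. Otherwise $B\le p\delta<2\delta\le Z$. ∎

### Theorem B(2)

Here $f=\sigma_k^{1/k}$ and $k\delta\le3$. The case $k=1$, $b=0$ is contained in B(3). Two cases remain:

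- (I) $\delta\le1$;
- (II) $k=2$, $b=0$ and $1<\delta\le3/2$.

**Step 1: $N>0$.** At a non-umbilic point $y<f=F^p$.

In case (I), the claim is clear if $y<F$. If $y\ge F$, then $F>1$, $y<F^2$ and $b=F-u\ge F-1$. Hence
$$by+F/y>F(F-1)+1/F>1\ge\delta c.$$

In case (II), $N>u^{-\delta}(1-\delta cu^\delta)>0$, because $|c|u\le1/2$.

Thus $Z>0$. We may therefore assume $B>0$, with the maximum in its definition attained at $i$. Write
$$z=\kappa_i,\qquad d=z-y,\qquad q=\frac{\sigma_k(\kappa|i)}{\sigma_{k-1}(\kappa|i)},\qquad R=k\delta q,$$
where $\kappa|i$ omits $\kappa_i$. Then $g_i=1/(k(z+q))$.

**Step 2: three algebraic bounds.** We claim that
$$R\le3(f-y),\qquad R\le2f\ \text{ in case (I)},\qquad f^2\ge2^\delta y^2. \tag{3.1}$$

Let $\tilde\kappa$ be $\kappa$ with $\kappa_i$ replaced by $y$. Since $f$ is concave and symmetric, $f_i(\tilde\kappa)$ is the largest partial derivative at $\tilde\kappa$. Concavity and homogeneity also give
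$$\sum_j f_j(\tilde\kappa)\ge f(1,\dots,1)=\binom nk^{1/k}\ge \frac nk.$$
Therefore
$$\frac1k\le f_i(\tilde\kappa)=\frac{f(\tilde\kappa)}{k(y+q)}\le\frac{f}{k(y+q)} .$$
So $q\le f-y$, which gives the first bound.

If $k=n$, then $q=0$. If $k<n$, Maclaurin's inequality and $\binom{n-1}k\ge(n-k)^k/k!$ give
$$q\le\frac{n-k}k\binom{n-1}k^{-1/k}\sigma_k(\kappa|i)^{1/k}\le\frac{(k!)^{1/k}}kf\le\frac{k+1}{2k}f .$$
In case (I) we have $\delta(k+1)\le4$, which gives the second bound.

For the third bound, note that
$$k(z+q)B=pS\Big[(k\delta-2)z+R-\frac{2pyz}d\Big]. \tag{3.2}$$
If $k=n$, then $B>0$ forces $d>2y$, so $f^k\ge3y^k$. If $2\le k<n$, then $f^k\ge\binom nky^k\ge3y^k$. In both cases $(f/y)^2\ge3^{2\delta/3}\ge2^\delta$. If $k=1$, then $f\ge2y$. This proves (3.1).

**Step 3: reduction to one inequality.** Put $P=FNy-pSy^2$. By Step 1, $k(z+q)Z\ge FNd/y$. Using (3.2), $k\delta\le3$ and $z=y+d$, we get
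$$k(z+q)(Z-B)\ge\frac{Pd}{y^2}+\frac{2p^2Sy^2}d-pS(R-py).$$
Since $S>0$, the arithmetic–geometric mean inequality shows that it suffices to prove
$$8P>S\,(R-py)_+^2. \tag{3.3}$$
Completing the square in $c$ gives
$$P\ge\omega F^2+(bF+pu^2-p)y^2,\qquad\omega=1-\frac{\delta^2}{4p}. \tag{3.4}$$

**Step 4: case (I).** Here $\omega\ge1-\delta/8\ge7/8$, and $bF+pu^2\ge F^2-uF+u^2\ge\frac34F^2$. Let $s=2^\delta y^2/f^2\in(0,1]$. Then (3.4) gives
$$P\ge(1-s)\,\omega F^2+y^2\Big[\omega2^\delta F^{-2\delta}+\tfrac34F^2-p\Big].$$
The last bracket is positive. Indeed, the weighted arithmetic–geometric mean inequality gives
$$\omega2^\delta F^{-2\delta}+\delta\cdot\tfrac34F^2\ge p\big(\omega(3/2)^\delta\big)^{1/p},$$
and $\omega(3/2)^\delta\ge(1-\delta/8)(1+2\delta/5)>1$. Hence
$$8P>7(1-s)F^2. \tag{3.5}$$

Next, $SF^{2\delta}\le27/16$. This is clear if $F\le1$. Otherwise $b<1$ gives $SF^{2\delta}\le(1-u^2)(1+u)^2\le27/16$.

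If $R\le py$, then (3.5) proves (3.3). If $R>py$, then (3.1) gives $(3+p)y<3f$, so $(4+p)y<4f$. Using $2^\delta\le p$, we find
$$(R-py)^2\le(2f-py)^2\le4(f^2-py^2)\le4(1-s)f^2 .$$
Thus $S(R-py)^2\le\frac{27}4(1-s)F^2$, and (3.5) again proves (3.3).

**Step 5: case (II).** Now $F=u$, and
$$(1-u^2)f^2\le u^2/4,\qquad y^2\le f^2/2,\qquad \omega\ge31/40,\qquad p\le5/2.$$
By (3.4), $8P\ge(8\omega-p)u^2>3u^2$. On the other hand, $SR^2\le9Sf^2\le9u^2/4$. This proves (3.3). ∎

## 4. Constructing a speed from a hypersurface

For Theorems C and D we choose the hypersurface first and then construct the speed.

**Lemma 4.** *Let $\Sigma\subset\mathbb R^n$ be compact and invariant under permutations of the coordinates. Suppose that:*

- *(a) the difference of any two distinct points of $\Sigma$ has both a positive and a negative entry;*
- *(b) near each point of $\Sigma$, some smooth function with positive partial derivatives vanishes on $\Sigma$.*

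*Then there is a speed $f$ with $f(e^{x_1},\dots,e^{x_n})=1$ on $\Sigma$.*

*Proof.* Let $\mathbf 1=(1,\dots,1)$ and let $\pi:\mathbb R^n\to\mathbb R^n/\mathbb R\mathbf 1$ be the projection. Call $\Psi$ *equivariant* if $\Psi(x+t\mathbf 1)=\Psi(x)+t$.

By (a), $\pi$ is injective on $\Sigma$. By the implicit function theorem, the functions in (b) may be taken equivariant and defined over small open sets of the quotient. Glue them with a partition of unity on the quotient. Since they agree over $\pi(\Sigma)$, we obtain a smooth equivariant $\Psi_1$ that vanishes on $\Sigma$ and has positive partial derivatives over a neighbourhood of $\pi(\Sigma)$.

Put $\ell(v)=(1-\eta)\max v_i+\frac\eta n\sum v_i$. For small $\eta>0$ and a small compact neighbourhood $U$ of $\pi(\Sigma)$, we claim that
$$\Psi_1(x)-\Psi_1(x')\le\ell(x-x')\qquad\text{on }\pi^{-1}(U).$$
This inequality depends only on $\pi x$ and $\pi x'$. For nearby pairs it holds because the partial derivatives of $\Psi_1$ sum to $1$ and are at least $\eta/n$. For the other pairs it follows by compactness, since by (a) it is strict for distinct points of $\Sigma$ when $\eta=0$.

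Since $\ell$ is subadditive,
$$\Psi_2(x)=\inf_{x'\in\pi^{-1}(U)}\big(\Psi_1(x')+\ell(x-x')\big)$$
is an equivariant extension of $\Psi_1$ satisfying the same inequality on $\mathbb R^n$. In particular, $\partial_i\Psi_2\ge\eta/n$ almost everywhere.

Let $\Psi_3$ be a mollification of $\Psi_2$. Let $\zeta$ be a cutoff on the quotient, supported in the interior of $U$ and equal to $1$ near $\pi(\Sigma)$. Over the support of $\zeta$, the mollifications converge to $\Psi_1$ in $C^1$. So $\zeta\Psi_1+(1-\zeta)\Psi_3$ has positive partial derivatives if the mollification is fine enough.

Average this function over permutations to obtain $\Psi$, and put $f(\kappa)=\exp\Psi(\log\kappa_1,\dots,\log\kappa_n)$. ∎

Given a strictly convex $M$ with $F=u+b>0$, let $\Sigma$ consist of all permutations of the vectors $x$ with entries
$$x_i=\log(\kappa_i/F^p).$$
If (a) and (b) hold, then $M$ is a soliton for the speed given by Lemma 4.

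In our examples $x=x(s)$ is a smooth curve on a compact interval. Since sorting preserves coordinatewise inequalities, (a) follows from:

> **(a′)** For $s\ne s'$, the difference of the increasing rearrangements of $x(s)$ and $x(s')$ has entries of both signs.

Assume (a′). The points of $\Sigma$ near $x(s_0)$ are then obtained from $x(s)$, with $s$ near $s_0$, by permutations fixing $x(s_0)$. Call a set of indices a *block* if it is invariant under these permutations. Then (b) at $x(s_0)$ follows from:

> **(b′)** There are blocks $I,J$ with $\sum_Ix_i'(s_0)>0>\sum_Jx_i'(s_0)$.

Indeed, for small $\eta>0$ we have $\sum_Jx_i+\eta\sum_{i=1}^n x_i+\chi(\sum_Ix_i)=0$ along the curve near $s_0$, for a smooth $\chi$ with $\chi'>0$.

## 5. Proof of Theorem C

We construct a lens with a sharply rounded rim. Since $p>1+b$, we can choose $u_*\in(0,1)$ with $pu_*>u_*+b$. Put $c_*=\sqrt{1-u_*^2}$.

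Consider a surface of revolution $(c,\xi,\rho e^{i\phi})\in\mathbb S^3$, where $c=\cos r$. Write its unit speed profile and its normal as
$$X(t)=(c,\xi,\rho),\qquad\nu=(-u,\eta,y\rho),\qquad X'=X\times\nu,\qquad\nu'=zX'.$$
The principal curvatures are $y$ and $z$, and
$$c'=-\rho(\eta-y\xi),\quad\xi'=-\rho(u+cy),\quad\rho'=c\eta+u\xi,\quad y\rho^2=uc-\xi\eta. \tag{5.1}$$
Put $E=F^p$. We will arrange that, strictly between the axis and the rim,
$$(y/E)'<0<(z/E)'. \tag{5.2}$$

**Step 1: the cap.** The profile $X=(c_*\cos t,u_*\cos t,\sin t)$, $0\le t\le3\pi/4$, generates a totally geodesic cap with $u=u_*$ and $\eta=c_*$.

Its Jacobi operator $\Delta+2$ is invertible on rotationally symmetric functions with zero boundary values. Indeed, the regular solutions of the homogeneous equation are the multiples of $\cos t$. The implicit function theorem therefore gives a smooth family of rotationally symmetric caps satisfying
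$$y+z=2\varepsilon E$$
for small $\varepsilon$.

Write $y=\varepsilon E(1-D)$ and $z=\varepsilon E(1+D)$. The function $D$ is smooth in $(t,\varepsilon)$ and even in $t$. From $(y\rho)'=z\rho'$ we get $(\rho^2ED)'=\rho^2E'$. Hence $D=O(\varepsilon)$, and
$$u'=-zc'=\varepsilon(u_*+b)^pc_*\sin t+O(\varepsilon^2).$$
Integrating, we find
$$D=\varepsilon C\Big(\frac2{1+\cos t}-\cos t\Big)+O(\varepsilon^2)\qquad\text{in }C^2[0,2\pi/3],$$
with $C>0$. Fix a small $\varepsilon>0$. Then $y,z>0$, and $c'<0$ and (5.2) hold on $(0,2\pi/3]$.

The coordinate $\xi$ first vanishes at some $t_1$ near $\pi/2$. Write $X(t_1)=(c_1,0,\rho_1)$ and $\eta_0=\eta(t_1)\in(0,1)$. We have $u(t_1)>u_*$, and $c_1>0$ by the last identity in (5.1).

**Step 2: the rim.** Near $t_1$ we have $\eta'=z\xi'<0$. So we use $\eta$ as the parameter, and denote $d/d\eta$ by a dot. On the cap, $\xi=\xi_0(\eta)$ with $\dot\xi_0=1/z$.

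Conversely, any smooth continuation $\xi(\eta)$ with $\dot\xi>0$ and $\xi^2+\eta^2<1$ determines a continuation of the profile. To see this, define $t$ by $\xi'=-\sqrt{1-\xi^2-\eta^2}$ and prescribe the curvature $z=1/\dot\xi$. Then $(\xi,\xi',\eta)$ solves the Frenet equations, so it consists of the second components of $X,X',\nu$.

Put $G=\ddot\xi/\dot\xi$. By (5.1), the inequalities (5.2) are equivalent to
$$G>a:=\frac{p(\eta-y\xi)}{F(u+cy)},\qquad \frac{p(\eta-y\xi)}F>\Big(1-\frac yz\Big)\frac{c\eta+u\xi}{uc-\xi\eta}. \tag{5.3}$$
Let $a_0(\eta)$ be the value of $a$ when the position is frozen at $X(t_1)$ and only the normal turns, that is, when
$$c=c_1,\quad\xi=0,\quad u=\rho_1\sqrt{1-\eta^2},\quad y=c_1\sqrt{1-\eta^2}/\rho_1. \tag{5.4}$$

The function $G_0=\ddot\xi_0/\dot\xi_0$ satisfies $G_0(\eta_0)>a_0(\eta_0)$. So we can choose a smooth odd $G_1$, equal to $G_0$ near $\eta_0$, with $G_1/\eta>a_0/\eta>0$ on $[0,\eta_0]$.

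For small $h>0$, let $\zeta\ge0$ be smooth and positive exactly on $(\eta_0,\eta_0+h)$. For $s\geq0$, solve
$$\ddot\xi=(G_1+s\zeta)\dot\xi$$
backwards from $\eta_0+h$, with the initial data of $\xi_0$. For $s=0$ we have $\xi(0)<\xi(\eta_0)=0$. As $s\to\infty$, $\xi(0)\to\xi_0(\eta_0+h)>0$. Choose $s$ with $\xi(0)=0$.

Then $\xi$ is odd near $0$, and increasing and convex on $[0,\eta_0+h]$. Hence $\xi/\eta=O(h)$ uniformly, and the new arc has length $O(h)$. So (5.4) holds on this arc up to $O(h)$. For small $h$ it follows that $c>0$, $y>0$, $u>u_*$, and
$$\frac{G-a}\eta\ge\frac{G_1-a_0}\eta-O(h)>0 .$$
In the second inequality of (5.3), the difference of the two sides divided by $\eta$ is at least $p/F-1/u-O(h)$. This is positive by the choice of $u_*$.

**Step 3: conclusion.** At $\eta=0$ the profile meets $\{\xi=0\}$ orthogonally, and its curvature is even. Reflection gives a smooth closed strictly convex surface in $\mathbb S^3_+$. It is embedded because $\xi$ is strictly monotone along the profile.

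By (5.2), $y<z$ off the axis. So the surface is not round, and (a′) holds.

Condition (b′) holds between the axis and the rim. It also holds at the rim with the parameter $\eta^2$, since the inequalities (5.3) remain strict there after division by $\eta$. On the axis, (b) holds with the function $e^{x_1}+e^{x_2}-2\varepsilon$.

Lemma 4 now provides the speed. The stated equivalence follows from Theorem A. ∎

## 6. Proof of Theorem D

Write $n=3l+1$ with $l\in\{2,4,8\}$. By Cartan [C] (see also [CR, Chapter 3]), there is a cubic polynomial $P$ on $\mathbb R^{n+1}$ with the following properties. Its restriction to $\mathbb S^n$ is $\sin3\vartheta$, where $\vartheta$ has range $[-\pi/6,\pi/6]$. Where $|\vartheta|<\pi/6$, we have $|\nabla\vartheta|=1$, and $\nabla^2\vartheta$ has on $(\nabla\vartheta)^\perp$ the eigenvalues
$$-T_j,\qquad T_j=\tan(\vartheta+j\pi/3),\qquad j=-1,0,1,$$
each with multiplicity $l$.

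Fix $r_0\in(0,\pi/2)$. For small $\varepsilon>0$, let $M$ be the strictly convex radial graph
$$r=r_0+\varepsilon\phi,\qquad\phi=\tfrac13P+\tfrac4{81}P^3 .$$
Primes now denote $d/d\vartheta$. Put
$$v=\phi'=\cos3\vartheta\,\big(1+\tfrac49\sin^23\vartheta\big),\qquad \omega=\sqrt{1+r'^2/\lambda^2}.$$
Then $u=\lambda/\omega$, and the principal curvatures are
$$\kappa_j=\frac{\lambda c+r'T_j}{\omega\lambda^2}\quad(\text{multiplicity }l),\qquad\kappa_*=\frac{\lambda c-r''+2cr'^2/\lambda}{\omega^3\lambda^2}\quad(\text{multiplicity }1).$$
In this section, indices refer to these labels. The formulas are smooth in $\vartheta\in\mathbb R$, because $v$ vanishes at the poles of the $T_j$.

Expanding in $\varepsilon$ gives, in $C^1$ and for $j\in\{-1,0,1,*\}$,
$$x_j=\log(\kappa_j/F^p)=\text{const}-\frac{\varepsilon}{\lambda(r_0)c(r_0)}\,\mu_j+O(\varepsilon^2).$$
Here
$$\mu_j=(1+\gamma)\phi-vT_j\ \ (j\neq *),\qquad\mu_*=(1+\gamma)\phi+v',\qquad\gamma=\frac{p\lambda c^2}{\lambda+b}\Big|_{r_0}\in(0,1].$$
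For $j\ne*$ we have $\mu_j'=\gamma v-T_j(v'+vT_j)$.

**The middle eigenvalue.** Let $w=4\sin^2\vartheta\in[0,1]$. Then $v=\zeta(w)\cos\vartheta$, where $\zeta=(1-w)\big(1+w(1-w/3)^2\big)$. The derivative
$$\zeta_w=-1-w(1-w/3)^2+(1-w)^2(1-w/3)$$
vanishes at $0$ and is negative on $(0,1]$. Hence
$$\mu_*-\mu_0=v'+vT_0=8\zeta_w\sin\vartheta\cos^2\vartheta$$
has the sign of $-\vartheta$ and has zero derivative at $0$. It follows that
$$\mu_0'>0\ \text{ on }[-\pi/6,\pi/6],\qquad\mu_*'(0)>0 .$$

**The outer eigenvalues.** On the open interval, $v'/v=-\Lambda\tan3\vartheta$, where
$$\Lambda=3-\frac{\frac83\cos^23\vartheta}{1+\frac49\sin^23\vartheta}\in[\tfrac13,3].$$
With $T=T_1>1/\sqrt3$, the triple angle formula gives
$$T\Big(\frac{v'}v+T\Big)=T^2\Big(1+\Lambda\frac{3-T^2}{3T^2-1}\Big)\ge\begin{cases}8T^2/(3T^2-1),&T^2\ge3,\\ 8T^4/(9T^2-3),&T^2\le3.\end{cases}$$
Both lower bounds exceed $1$, so $\mu_1'<0$ on the open interval. At $-\pi/6$ we also have $\mu_1'=-T_1v'<0$. Since $\mu_{-1}(\vartheta)=-\mu_1(-\vartheta)$, we get $\mu_{-1}'<0$ on $(-\pi/6,\pi/6]$.

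**Condition (a′).** For small $\varepsilon$, the estimates above give
$$x_0'<0<(x_{-1}+x_1)'\qquad\text{on }[-\pi/6,\pi/6]. \tag{6.1}$$
Also $x_{-1}\le x_0\le x_1$, with strict inequalities in the interior. In particular, $M$ is not round.

Because $l\ge2$, the entries in positions $l$, $2l$, $3l$ of the sorted vector are $x_{-1}$, $x_0$, $x_1$, wherever $x_*$ lies. Hence (6.1) gives (a′).

**Condition (b).** We treat $\vartheta\ge0$. The case $\vartheta\le0$ is analogous, with the labels $\pm1$ exchanged.

Choose $h>0$ so that $\mu_*'>0$ and $\mu_*\ne\mu_{\pm1}$ on $[0,h]$, and then take $\varepsilon$ small. We have $x_{-1}'>0$ on $[0,\pi/6]$. Let $I$ be the set of indices labelled $-1$.

- On $[0,h]$, (b′) holds with $J$ the set of indices labelled $0$ or $*$.
- On $[h,\pi/6)$ we have $x_*>x_0$. So (b′) holds with $J$ the set of indices labelled $0$.

At $\vartheta=\pi/6$ we have $x_{-1}=x_0<\min(x_1,x_*)$. So the $2l$ indices labelled $-1$ or $0$ form a block. Let $V(x)$ be the sum of $(x_i-x_{i'})^2$ over pairs of indices in this block.

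The reflection $\vartheta\mapsto\pi/3-\vartheta$ exchanges $x_{-1}$ and $x_0$, and fixes $x_1$ and $x_*$. So along the curve, both $V$ and the sum of all $n$ entries are even about $\pi/6$. Moreover $V''>0$ there, since $x_0'\ne x_{-1}'$.

A smooth even function is a smooth function of the square of its variable. Hence $\sum_{i=1}^n x_i=\chi(V)$ along the curve near $\pi/6$, for some smooth $\chi$. The function $\sum_{i=1}^n x_i-\chi(V(x))$ vanishes on $\Sigma$ near $x(\pi/6)$ and has gradient $\mathbf 1$ at that point.

Thus (b) holds everywhere, and Lemma 4 completes the proof. ∎

## References

[A1] B. Andrews, *Pinching estimates and motion of hypersurfaces by curvature functions*, J. Reine Angew. Math. 608 (2007).

[A2] B. Andrews, *Moving surfaces by non-concave curvature functions*, Calc. Var. Partial Differential Equations 39 (2010); arXiv:math/0402273.

[AM] B. Andrews, J. McCoy, *Convex hypersurfaces with pinched principal curvatures and flow of convex hypersurfaces by high powers of curvature*, Trans. Amer. Math. Soc. 364 (2012); arXiv:0910.0376.

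[BCD] S. Brendle, K. Choi, P. Daskalopoulos, *Asymptotic behavior of flows by powers of the Gaussian curvature*, Acta Math. 219 (2017).

[C] É. Cartan, *Sur des familles remarquables d'hypersurfaces isoparamétriques dans les espaces sphériques*, Math. Z. 45 (1939).

[CD] K. Choi, P. Daskalopoulos, *Uniqueness of closed self-similar solutions to the Gauss curvature flow*, arXiv:1609.05487.

[CR] T. Cecil, P. Ryan, *Geometry of Hypersurfaces*, Springer, 2015.

[GLM] S. Gao, H. Li, H. Ma, *Uniqueness of closed self-similar solutions to $\sigma_k^\alpha$-curvature flow*, NoDEA 25 (2018); arXiv:1701.02642.

[GLW] S. Gao, H. Li, X. Wang, *Self-similar solutions to fully nonlinear curvature flows by high powers of curvature*, J. Reine Angew. Math. 783 (2022); arXiv:2011.04200.

[GM] S. Gao, H. Ma, *Self-similar solutions of curvature flows in warped products*, arXiv:1802.03521.

[M] J. McCoy, *Self-similar solutions of fully nonlinear curvature flows*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 10 (2011).

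[NTV] N. Nadirashvili, V. Tkachev, S. Vlăduţ, *A non-classical solution to a Hessian equation from Cartan isoparametric cubic*, Adv. Math. 231 (2012).

[R] D. Rajpal, *Uniqueness of $L_p$ Minkowski problem in the supercritical range near the affine exponent*, arXiv:2611.27558.

[U] *Remarks on uniqueness and nonuniqueness for the isotropic $L_p$-Minkowski problem with $p<-n$*, arXiv:2611.22527.
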